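\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\rk}{rk}
\newcommand{\HT}[1]{\hat{\mathrm{H}}{}^{#1}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\PK}{\mathcal{P}_K}
\newcommand{\PL}{\mathcal{P}_L}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
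\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Weil}{\mathcal{W}}
\newcommand{\Lpack}{\mathcal{L}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Ssc}{S_{\mathrm{sc}}}
\newcommand{\Sad}{S_{\mathrm{ad}}}
\newcommand{\Zsc}{Z_{\mathrm{sc}}}

\begin{document}
\title[Uniqueness of rectifiers]{Rectifiers and the local Langlands correspondence: the question of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rectifiers, in the sense of Adrian and Roe, for an unramified elliptic maximal torus
of a connected reductive $p$-adic group. There is exactly one if the residue field has $q>h+1$ elements,
where $h$ is the Coxeter number. This bound is optimal, and the conjecture of Adrian and Roe that
rectifiers are unique up to equivalence fails for every odd $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a $p$-adic field $K$ whose residue field has $q$ elements.
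Explicit forms of the local Langlands correspondence pass from a parameter to a packet of supercuspidal
representations by way of a character of an elliptic maximal torus $T$. The character that the parameter
provides most directly is not the right one, and has to be corrected by a tame twist. For $\GL_n$,
Bushnell and Henniart \cite{BH} call this correction a rectifier, and they prove that every tame extension
of $K$ has exactly one. Adrian and Roe \cite{AR} used Gross' groups of type L to define rectifiers for
unramified $T$ in a general $G$. Their main theorem \cite[Thm.~8.4]{AR} treats semisimple groups and
\emph{minimal} characters. In that setting a rectifier exists, and it is unique up to an equivalence that
only affects characters of depth zero. They conjecture \cite[Conj.~8.2]{AR} that the same is true for all
reductive groups and all admissible characters.

Existence has since become well understood. Tam \cite{Tam} expressed the rectifier of $\GL_n$ through the
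$\chi$-data of Langlands and Shelstad. Kaletha used $\chi$-data to construct the correspondence for epipelagic
\cite{KalEpi} and then for all regular supercuspidal representations \cite{Kal}, and later recast it in terms of
double covers of tori \cite{KalDC}; see also Fintzen--Kaletha--Spice \cite{FKS}. His correspondence has been
compared with that of Bushnell and Henniart by Oi and Tokimoto \cite{OT}, and with that of Fargues and Scholze by
Cotner and Feng \cite{CF}. These works concern one particular correction. On uniqueness we know of nothing beyond
\cite{BH} and \cite{AR}, where the ambiguity in depth zero is shown to vanish for sufficiently large $q$
\cite[Cor.~7.5]{AR}. Largeness conditions on $q$ also appear in the related characterization theorems of Chan and
Oi \cite{CO}.

To see what can go wrong, take $K=\QQ_3$, $G=\Sp_4$ and $T(K)=L^1\times L^1$, where $L^1$ is the norm one
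group of the unramified quadratic extension. Let $\chi=(\chi_1,\chi_2)$, with $\chi_1$ of depth zero and $\chi_2$
of positive depth. Then $\chi$ is admissible exactly when $\chi_1$ has order four. Multiplying such a $\chi_1$ by
the quadratic character inverts it, and so does not change the $L$-packet. Any rectifier may therefore be altered
by this quadratic character, independently for each wild part of $\chi_2$. The alterations take place in positive
depth, so the conjecture is false.

In this paper we classify rectifiers, for every reductive $G$ and all admissible characters, under the
hypotheses on $p$ that accompany Kaletha's construction. Theorem \ref{thm:classification} shows that they exist
and form a torsor under a product of finite groups attached to twisted Levi subgroups. Our main result, Theorem
\ref{thm:main}, is that $T$ has \emph{exactly one} rectifier whenever
\[
q>h+1,
\]
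where $h$ is the largest Coxeter number of a simple factor of $G$, and that for every odd $q$ the conjecture fails
for a group with $q=h+1$. Below the bound, Theorem \ref{thm:classical} lists the tori of unitary, symplectic and
special orthogonal groups for which the conjecture fails, and Theorem \ref{thm:exceptional} lists the values of
$q$ for which it fails in each exceptional group. For $E_8$ these are $7$, $11$ and $17$. For the remaining groups
with $q\le h+1$, such as spin groups, we reduce the question to a finite computation but do not give a closed
answer. The existence statement is a translation of Kaletha's work; what is new here concerns uniqueness.

The paper is organized as follows. In \S\ref{sec:tori} we attach a twisted Levi subgroup to the wild part of a
character. In \S\ref{sec:typeL} we relate groups of type L to Kaletha's packets. The core of the paper is
\S\ref{sec:translation}, on tori over finite fields. In \S\ref{sec:rectifiers} we classify rectifiers and prove
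Theorem \ref{thm:main}. In \S\ref{sec:small} we treat small $q$. Finally, in \S\ref{sec:tame} we show that the
same bound controls uniqueness for tamely ramified tori.

\section{Notation and preliminaries}\label{sec:notation}

Let $K$ be a finite extension of $\QQ_p$, with integers $\OK$, maximal ideal $\PK$, residue field $k=\Fq$, Weil
group $\Weil_K$, inertia group $I_K$ and Frobenius element $\Fr$. Let $K_n/K$ be unramified of degree $n$. We
assume throughout that
\begin{center}
$p$ is odd, is good for $G$, and divides neither $|\pi_0(Z(G))|$ nor $|\pi_1(G_\der)|$.
\end{center}
For general linear, unitary, symplectic and special orthogonal groups this only says that $p$ is odd.

Let $T\subset G$ be an elliptic maximal torus with splitting field $L$, and put $\Gamma=\Gal(L/K)$. Unless we say
otherwise, $L/K$ is unramified. Write $W$ for the Weyl group, a finite group scheme over $K$. A \emph{Levi
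subsystem} of a root system is its intersection with a subspace. The $\Gamma$-stable ones correspond to the
twisted Levi subgroups $M\supset T$, whose Weyl groups we denote by $W_M$. If $Z$ is the maximal split central torus of
$G$, then $X_*(T)^\Gamma=X_*(Z)$, and so
\begin{equation}\label{eq:T}
T(K)=T(\OK)\,Z(K),\qquad T(\OK)=T(k)\times T(\PK),
\end{equation}
where $T(\PK)=T(K)_{0+}$. The norm $\Nm$ maps $T(\OL)$ onto $T(\OK)$ and $T(\PL)$ onto $T(\PK)$. A character is
\emph{tame} if it is trivial on $T(\PK)$.

We will use three standard facts. In the first two, $\Ssc$ is a maximal torus of a simply connected semisimple
group over an algebraically closed field, $\Zsc$ is the center of the group, and $\Sad$ is the adjoint torus. An
element is \emph{regular} if no root is trivial on it.

\begin{theorem}[Steinberg; see {\cite[II, \S4]{SS}}]\label{thm:steinberg}
The stabilizer of $x\in\Ssc$ in the Weyl group is generated by the reflections $s_\alpha$ with $\alpha(x)=1$. It
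is the kernel of the homomorphism $w\mapsto w(x)/x$ from the stabilizer of the image of $x$ in $\Sad$ to $\Zsc$.
\end{theorem}

Suppose that the root system is irreducible, with simple roots $\alpha_i$, highest root $\theta$ and Coxeter
number $h$. Let $\gamma$ be a root of unity of order $N$. The \emph{Kac coordinates} of a coweight $\lambda$ are the
$\langle\alpha_i,\lambda\rangle$ together with the affine coordinate $N-\langle\theta,\lambda\rangle$. The
fundamental group of the root system acts on the extended Dynkin diagram, and its nontrivial elements move the
affine node.

\begin{theorem}[see {\cite[\S2]{ReeTors}}]\label{thm:kac}
The regular elements of $\Sad$ killed by $N$ are the conjugates of the $\lambda(\gamma)$, where $\lambda$ has
positive Kac coordinates. Such $\lambda$ exist only if $N\ge h$, and $\lambda=\rho^\vee$ if $N=h$. The stabilizer
of such a $\lambda(\gamma)$ in the Weyl group is isomorphic to the stabilizer of its coordinates in the
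fundamental group.
\end{theorem}

Let $f_d$ be the $d$th cyclotomic polynomial. For $d\ge3$ let $f_d^*(q)$ be the part of $f_d(q)$ composed of
primes modulo which $q$ has order $d$. These primes are congruent to $1$ modulo $d$ and do not divide $q^2-1$.

\begin{lemma}\label{lem:zsig}
If $q$ is odd and $d\ge3$, then $f_d^*(q)\ge(q^2-q+1)/3>1$.
\end{lemma}

\begin{proof}
The quotient $f_d(q)/f_d^*(q)$ is $1$ or the largest prime factor of $d$ \cite{Roi}. This settles $d=3,4,6$.
Otherwise $e=\deg f_d\ge4$, and
$f_d^*(q)\ge(q-1)^e/(e+1)\ge(q-1)^4/5\ge(q^2-q+1)/3$.
\end{proof}

\section{Wild characters of $p$-adic tori}\label{sec:tori}

Let $\psi$ be a character of $T(\PK)$. Following \cite[\S\S3.6--3.7]{Kal}, consider the roots $\alpha$ for which
$\psi$ is trivial on $J_\alpha=\Nm(\alpha^\vee(1+\PL))$. The first lemma is essentially contained in \cite{Kal}.

\begin{lemma}\label{lem:levi}
Let $T$ be tamely ramified. These roots are the roots of a twisted Levi subgroup $M_\psi$, and the stabilizer of
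$\psi$ in $W(K)$ is $W_{M_\psi}(K)$. If $\psi\ne1$, then $M_\psi$ has infinite center.
\end{lemma}

\begin{proof}
The norm from $T(\PL)=X_*(T)\otimes(1+\PL)$ to $T(\PK)$ is surjective, since $L/K$ is tame. View $\psi\circ\Nm$ as
a homomorphism $1+\PL\to\hat T$. Its image is a finite $p$-group $P$. An element of $W(K)$ fixes $\psi$ exactly
when it fixes $P$ pointwise, and our roots are those with $\alpha^\vee(P)=1$. As $p$ is good and prime to
$|\pi_1(\hat G_\der)|=|\pi_0(Z(G))|$, the centralizer of an element of $P$ is connected and is a Levi subgroup of
$\hat G$ \cite[\S2]{St}. Both hypotheses pass to Levi subgroups, so by induction the centralizer of $P$ is a Levi
subgroup. This gives the first two claims. If $M_\psi$ has finite center, then $M_\psi=G$ is semisimple and
$P\subset Z(\hat G)$. The latter group has order prime to $p$, so $\psi=1$.
\end{proof}

\begin{lemma}\label{lem:alllevis}
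Every twisted Levi subgroup $M\supset T$ with infinite center equals $M_\psi$ for infinitely many $\psi$.
\end{lemma}

\begin{proof}
Put $D=M/M_\der$, and let $Y$ be the character group of the image of $T(\PK)$ in $D(K)$. This group is infinite,
and $M_\psi\supset M$ for $\psi\in Y$. If $\alpha$ is not a root of $M$, then $\Nm\circ\alpha^\vee$ gives a
nontrivial homomorphism $\Res_{L/K}\mathbb{G}_m\to D$, so $J_\alpha$ has infinite image in $D(K)$. The
$\psi\in Y$ trivial on $J_\alpha$ thus form a subgroup of infinite index. By Neumann's lemma \cite{Neu}, these
finitely many subgroups and a finite set cannot cover $Y$.
\end{proof}

A character $\chi$ of $T(K)$ is \emph{admissible} if its stabilizer in $W(K)$ is trivial. Its \emph{wild part} is
$\psi=\chi|_{T(\PK)}$. By \eqref{eq:T} and Lemma \ref{lem:levi}, $\chi$ is admissible if and only if
$\chi|_{T(k)}$ has trivial stabilizer in $W_{M_\psi}(K)$. This says that $(T,\chi)$ is extra regular in the sense
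of \cite[Def.~3.7.5]{Kal}.

\section{Groups of type L and Kaletha's construction}\label{sec:typeL}

To a tame regular elliptic pair $(T',\chi')$ Kaletha attaches a supercuspidal representation $\pi_{(T',\chi')}$,
which determines the pair up to $G(K)$-conjugacy \cite[\S3.7]{Kal}. For admissible $\chi$ put
\[
\Lpack(\chi)=\{\pi_{(T',\chi'\epsilon')} : (T',\chi')\text{ is stably conjugate to }(T,\chi)\}.
\]
Here $\epsilon'$ is the sign character of DeBacker and Spice \cite{DS}, which the twisted Yu construction of
\cite{FKS} absorbs. It is tame, depends only on $T'$ and the wild part of $\chi'$, and is compatible with
$G(K)$-conjugation. Hence
\begin{equation}\label{eq:fibers}
\Lpack(\chi_1)=\Lpack(\chi_2)\iff\chi_2\in W(K)\chi_1.
\end{equation}
Let $j:{}^LT\to{}^LG$ be the embedding of \cite[\S2.6]{LS} for the $\chi$-data that are unramified quadratic at
symmetric roots and trivial at the others. If $\varphi_\chi$ is the parameter of $\chi$, then the packet attached
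to $j\circ\varphi_\chi$ in \cite[\S\S5.2--5.3]{Kal} is $\Lpack(\chi)$. This is what we mean by the local
Langlands correspondence.

Frobenius acts on $\hat T$ as $\hat\theta\hat w$, with $\hat\theta$ pinned and $\hat w$ in the Weyl group. As in
\cite[Def.~6.3]{AR}, let $\varphi_{\hat w}$ be the unramified parameter that sends $\Fr$ to
$g=\hat\theta\tilde w$, where $\tilde w$ is the Tits lift. A parameter \emph{factors through the group of type L
for $T$} if it has the form $\varphi=c\cdot\varphi_{\hat w}$ with $c:\Weil_K\to\hat T$. Then $c$ is a cocycle, and
defines a character $\chi_\varphi$ of $T(K)$.

Gross' construction attaches to $\varphi|_{\Weil_L}$ a character of $T(L)_\Gamma$ \cite[\S5]{AR}. This group
maps onto $T(K)$ only when $\HT{0}(\Gamma,T(L))=0$, which is assumed in \cite{AR}. As suggested in
\cite[Rem.~8.5]{AR}, we avoid the assumption by keeping track of a central character. Put
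\[
\tilde T=T(L)_\Gamma\times Z(K),\qquad \nu:\tilde T\to T(K),\quad \nu(t,z)=\Nm(t)\,z.
\]
By \eqref{eq:T}, $\nu$ is surjective. Let $\xi_\varphi$ be the character of $\tilde T$ given on the first factor by
$\varphi|_{\Weil_L}$ and on the second by the composite of $\varphi$ with ${}^LG\to\hat Z$. Call the characters
$\xi_\varphi$ \emph{genuine}, and put $\xi_0=\xi_{\varphi_{\hat w}}$.

\begin{proposition}\label{prop:compare}
The character $\xi_0$ is unramified and $W(K)$-invariant, and $\xi_\varphi=\xi_0\cdot(\chi_\varphi\circ\nu)$. If
$\chi_\varphi$ is admissible, then the $L$-packet of $\varphi$ is $\Lpack(\chi_\varphi)$.
\end{proposition}

\begin{proof}
The formula follows from the functoriality of the correspondence for tori, and $\xi_0$ is unramified because
$\varphi_{\hat w}$ is. Since $T$ is elliptic, the map $t\mapsto t\,gt^{-1}g^{-1}$ is surjective on the torus
$\hat T_\der=\hat T\cap\hat G_\der$. So all elements of $\hat T_\der\,g$ are conjugate under $\hat T$.

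This has two consequences. First, the restriction of $j$ to $\Weil_K$ is unramified and sends $\Fr$ to a product of
elements $\alpha(\pm1)$, with $\alpha$ a coroot of $\hat G$, times $g$. It is therefore conjugate to
$\varphi_{\hat w}$ under $\hat T$, and $\varphi$ is conjugate to $j\circ\varphi_{\chi_\varphi}$. Second, a lift to
$\hat G_\der$ of an element of $W(K)$ conjugates $g$ into $\hat T_\der\,g$, so some lift commutes with $g$. It then
commutes with $\varphi_{\hat w}(\Weil_L)$, and so the element fixes $\xi_0$.
\end{proof}

Thus $\chi\mapsto\xi_0\cdot(\chi\circ\nu)$ is a $W(K)$-equivariant bijection from characters of $T(K)$ to genuine
characters. If $\HT{0}(\Gamma,T(L))=0$, a genuine character is determined by its restriction to $T(L)_\Gamma$, and
we recover the setting of \cite{AR}.

\section{Weyl orbits fixed under translation}\label{sec:translation}

In this section $q$ is any odd prime power, $H$ is a connected reductive group over $\Fq$, and $S\subset H$ is an
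elliptic maximal torus. Let $\Phi$ be the root system, $R$ the root lattice, and $h$ the largest Coxeter number
of a component of $\Phi$. Frobenius acts on $X^*(S)$ as $q\sigma$, where $\sigma$ has finite order and fixes no
nonzero vector of $R$. The character group of $\Sad(\Fq)$ is $R/(q\sigma-1)R$. Let $\Omega$ be the centralizer of
$\sigma$ in the Weyl group.

Call $s\in S(\Fq)$ \emph{admissible} if its stabilizer in $\Omega$ is trivial, and \emph{strongly admissible} if
the same holds for its image in $\Sad$. For a nonempty $\Omega$-stable set $U$ of admissible elements, put
\[
Q(U)=\{z\in S(\Fq): zs\in\Omega s\text{ for all }s\in U\}.
\]

\begin{definition}
Let $Q(H,S)=Q(U)$, where $U$ is the set of all admissible elements; if there are none, put $Q(H,S)=1$. Let $A$ be a
subgroup of $S(\Fq)$ containing the image of $\Ssc(\Fq)$. We say that $A$ is \emph{rigid} for $H$ if the set $U_A$
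of strongly admissible elements of $A$ is nonempty and $Q(U_A)=1$.
\end{definition}

Such an $A$ is $\Omega$-stable, since $w(s)/s$ always lies in the image of $\Ssc(\Fq)$. If some $A$ is rigid, then
$Q(H,S)=1$. Part (1) of the next lemma follows \cite[Prop.~7.3]{AR}.

\begin{lemma}\label{lem:basic}
Let $s\in U$.
\begin{enumerate}
\item $Q(U)$ is an $\Omega$-stable group. If $s$ is strongly admissible, then $Q(U)\cap Z(H)=1$.
\item If $E\subset Q(U)$ is an $\Omega$-stable subgroup, then the stabilizer of the coset $sE$ in $\Omega$ has
order $|E|$.
\item If $z\in Q(U)$ and $\alpha\in\Phi$, then the multiset $\{\beta(s)\}_{\beta\in\Omega\alpha}$ is invariant
under multiplication by $\alpha(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$Q(U)$ consists of the translations that preserve every orbit in $U$, so it is an $\Omega$-stable group. If
$w(s)/s$ is central and $s$ is strongly admissible, then $w=1$. The stabilizer in (2) acts simply transitively on
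$sE$. For (3), apply $\alpha$ to the equality $z\cdot\Omega s=\Omega s$.
\end{proof}

Call a reductive group \emph{saturated} if its root and coroot lattices are direct summands of its character and
cocharacter lattices. This condition is self-dual and passes to Levi subgroups. If $H$ is saturated, then $H_\der$ is
simply connected and, by Lang's theorem, $S(\Fq)\to\Sad(\Fq)$ is surjective.

We first treat the case $\sigma=-1$, and then reduce to it.

\begin{proposition}\label{prop:minusone}
Suppose that $\sigma=-1$ on $\Phi$. Then $A$ is rigid in each of the following cases:
\begin{enumerate}
\item[(i)] $q>h+1$ and $q\ne7$;
\item[(ii)] $q>h+1$ and $A=S(\Fq)$;
\item[(iii)] $q\ge h$, $H$ is saturated, and $A=S(\Fq)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\Omega$ is the whole Weyl group, and the rational points of $\Ssc$ and of $\Sad$ are the elements killed by
$N=q+1$. Fix a root of unity $\gamma$ of order $N$. We count $A_1$ and $C_2$ as being of type $B$, and call all
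roots of a simply laced system short.

For each component $\Psi$ of $\Phi$ choose a coweight $\lambda$ as follows. Take $\lambda=\rho^\vee$ if
$\rho^\vee$ lies in the coroot lattice, or if we are in case (iii), or if we are in case (ii) and the corresponding
almost simple factor of $H$ is adjoint of type $B$. Otherwise take $\lambda=\rho^\vee+\omega^\vee$, where
$\omega^\vee$ is the minuscule coweight that brings $\lambda$ into the coroot lattice. In every case some $s\in A$
has image $\lambda(\gamma)$ in each factor of $\Sad$. If $\lambda=\rho^\vee$, the affine Kac coordinate is at least
$N-h+1\ge2$ and the others are $1$. Otherwise it is at least $N-h\ge3$ and the others are $1$ or $2$. By Theorem
\ref{thm:kac}, $s$ is strongly admissible.

Let $z\in Q(U_A)$, let $\alpha\in\Psi$ be short, and write $\alpha(z)=\gamma^c$. The short roots span $R$, so by
Lemma \ref{lem:basic}(1) it is enough to show that $c=0$ in $\ZZ/N$. By Lemma \ref{lem:basic}(3), $c$ is a period
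of the multiset
\[
D=\{\langle\beta,\lambda\rangle \bmod N:\beta\in\Psi\text{ short}\}.
\]

Suppose that $\Psi$ is not of type $B$. The values of $\lambda$ on positive short roots then fill an interval
$[1,m]$ of integers, with $m<N$. Indeed, for $\lambda=\rho^\vee$ they are the heights, and $m$ is the height of
$\theta$ in the simply laced types and is $2n-2$, $8$, $3$ in types $C_n$, $F_4$, $G_2$. The other possibilities
are
\[
\begin{array}{c|cccc}
\Psi & A_{n-1},\ n\ge4\text{ even} & C_n & D_n & E_7\\ \hline
\lambda & (\pm1,\dots,\pm n/2) & (1,\dots,n) & (0,1,\dots,n-2,n) & \rho^\vee+\omega_7^\vee\\
m & n & 2n-1 & 2n-2 & 18.
\end{array}
\]
The value $m$ is taken once, at the highest short root. Except in type $G_2$, the value $1$ is taken at least twice.
The residues missing from $D$ are $0$ and those in $[m+1,N-m-1]$. So a nonzero period can exist only if $N=2m+2$ and
$c=m+1$. Translation by $m+1$ carries $1$ to $-m$, and comparing multiplicities leaves only $G_2$ with $N=8$.
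There every root takes the value $\pm1$ on $z$. If $\alpha(z)=-1$, then some long root takes the value $-1$, as the
long roots span a sublattice of index three. But their values on $\lambda$ are $\pm1,\pm4,\pm5$, which include $4$
and not $0$. This contradicts Lemma \ref{lem:basic}(3).

Suppose that $\Psi$ is of type $B_n$. Then either $D=\{\pm1,\dots,\pm n\}$, or $N\ge2n+4$ and
$D=\{\pm1,\dots,\pm(n-1),\pm(n+1)\}$. Looking at the missing residues, we see that the first set has a nonzero
period only if $N=2n+2$, and the second only if $N=8$ and $n\le2$. The periods then have $2$-power order. Neither
situation arises in case (i), and by our choice of $\lambda$ they arise in cases (ii) and (iii) only when the
almost simple factor is simply connected. If $c\ne0$, replace $z$ by a power so that $\alpha(z)=-1$. Then $Q(U_A)$
contains $s_\alpha(z)/z=\alpha^\vee(-1)$, which is the nontrivial central element of that factor. This contradicts
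Lemma \ref{lem:basic}(1).
\end{proof}

For general $\sigma$, let $\Phi_1=\{\alpha\in\Phi:\sigma\alpha=-\alpha\}$. This is the root system of a twisted
Levi subgroup $H_1\supset S$, whose Weyl group $W_1$ lies in $\Omega$. Let $A'$ be the group of elements of order
prime to $q^2-1$ in the image of $\Ssc(\Fq)$. The roots in $\Phi_1$ are trivial on every element of $S(\Fq)$ of order
prime to $q^2-1$.

Suppose that $\sigma$ preserves each component of $\Phi$. The center of each simply connected factor either has
exponent two or is acted on by $\sigma$ as $\pm1$, so $q^2-1$ kills $\Zsc(\Fq)$. Hence $A'$ maps isomorphically
onto the part of $\Sad(\Fq)$ prime to $q^2-1$, and is a direct product over the components.

\begin{lemma}\label{lem:large}
If $\sigma$ preserves each component and $\alpha\notin\Phi_1$, then $|\alpha(A')|\ge(q^2-q+1)/3$.
\end{lemma}

\begin{proof}
Let $\Lambda=\ZZ[\sigma]\alpha$, and let $f$ be the characteristic polynomial of $\sigma$ on $\Lambda$. It is a
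product of distinct cyclotomic polynomials, and has a factor $f_d$ with $d\ge3$. Choose $d\ne4$ if possible, and let
$r\ge5$ be a prime dividing $f_d^*(q)$. As $\Lambda$ is spanned by roots, $R/\Lambda$ can have $r$-torsion only if
$r$ is bad for $\Phi\cap\QQ\Lambda$ \cite[I, \S4]{SS}. That requires $r=5$ and $\rk\Lambda=8$. But $r=5$ forces
$d=4$, in which case $f$ divides $f_2f_4$ and $\rk\Lambda\le3$. So there is no $r$-torsion, and
\[
\Lambda/(q\sigma-1)\Lambda\longrightarrow R/(q\sigma-1)R
\]
is injective on $r$-primary parts. The group on the left is generated by $\alpha$ and has order $f(q)$. Thus
$f_d^*(q)$ divides the order of $\alpha$ as a character of $\Sad(\Fq)$, and so it divides $|\alpha(A')|$. Now apply
Lemma \ref{lem:zsig}.
\end{proof}

For an irreducible root system $\Psi$, put $r_\Psi=\rk\Psi$ if $\Psi$ contains a subsystem of type $A_4$, and
$r_\Psi=0$ otherwise.

\begin{proposition}\label{prop:reduction}
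Suppose that every component $\Psi$ of $\Phi$ is $\sigma$-stable and satisfies
\begin{equation}\label{eq:star}
3\left(|\Psi|/4+r_\Psi\right)<q^2-q+1.\tag{$\star$}
\end{equation}
If $A$ is rigid for $H_1$, then it is rigid for $H$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\Phi$ contain at most $r_\Psi$ roots from each $\Psi$, and let $\zeta\ne1$ be a root of unity. We
claim that some $t\in A'$ satisfies
\begin{equation}\label{eq:t}
\alpha(t)\ne1\ \text{ for }\alpha\notin\Phi_1,\qquad \alpha(t)\ne\zeta\ \text{ for }\alpha\in\Sigma.
\end{equation}
We may work in one component. The first condition depends only on the orbit of $\alpha$ under
$\langle\sigma,-1\rangle$, which has at least four elements. The second is automatic if $\alpha\in\Phi_1$. So there
are at most $|\Psi|/4+r_\Psi$ conditions, and by Lemma \ref{lem:large} each excludes a proportion at most
$3/(q^2-q+1)$ of the group. The claim follows from \eqref{eq:star}. By Theorem \ref{thm:steinberg}, and because the
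order of $t$ is prime to $|\Zsc(\Fq)|$, both $t$ and its image in $\Sad$ have stabilizer $W_1$ in $\Omega$.

Let $s\in A$ be strongly admissible for $H_1$. The part of $s$ of order prime to $q^2-1$ is central in $H_1$. We
discard it, which changes neither the strong admissibility of $s$ nor the elements $w(s)/s$ for $w\in W_1$. Now $s$
and $t$ have coprime orders. It follows that $x=st$ is regular and is strongly admissible for $H$. In particular
$U_A\ne\emptyset$.

Suppose that $z\in Q(U_A)$ has prime order $\ell$. If $\ell$ divides $q^2-1$, then the equation $w(st)=zst$
splits as $w(t)=t$ and $w(s)=zs$. Hence $zs\in W_1s$ for every $s$ as above, contrary to rigidity for $H_1$.

So $\ell$ does not divide $q^2-1$. As $\ell$ is prime to $q$, we have $\ell\ge5$. Let $E$ be the $\ell$-torsion
subgroup of $Q(U_A)$, and let $\Phi_E$ be the set of roots trivial on $E$. In each component of $\Phi_E$ of type
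$A_{n-1}$ with $\ell\mid n$, write the roots as $e_i-e_j$ and select the $n-1$ roots $e_i-e_1$. Let $\Sigma$ be the
set of selected roots and let $\zeta$ have order $\ell$. Choose $t$ as in \eqref{eq:t}, and put $x=st$.

By Lemma \ref{lem:basic}(2), some $w\in\Omega$ of order $\ell$ stabilizes $xE$. It fixes $x^\ell$. Since $\ell$ is
prime to $|\Zsc(\Fq)|$, Theorem \ref{thm:steinberg} shows that $w$ is a product of reflections in roots $\alpha$ with
$\alpha(x)^\ell=1$. Such roots lie in $\Phi_E$. For otherwise $\alpha$ would be trivial on some element of $xE$,
whereas all of these are conjugate to $x$ and so are regular.

Thus $w$ lies in the Weyl group of $\Phi_E$, and acts nontrivially on some component of $\Phi_E$. The image of $x$
in the adjoint torus of that component is regular, and is fixed by $w$ because $E$ maps to $1$. By Theorem
\ref{thm:steinberg}, $w$ multiplies a simply connected lift of this image by a central element of order $\ell$. As
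$\ell\ge5$, the component has type $A_{n-1}$ with $\ell\mid n$, and the eigenvalues of the lift in $\SL_n$ are permuted
by multiplication by $\zeta$. Therefore $\alpha(x)=\zeta$ for some $\alpha\in\Sigma$. Taking parts prime to $q^2-1$
gives $\alpha(t)=\zeta$, contrary to \eqref{eq:t}.
\end{proof}

\begin{theorem}\label{thm:finite}
If $q>h+1$, then $S(\Fq)$ is rigid. In particular admissible elements exist and $Q(H,S)=1$.
\end{theorem}

\begin{proof}
A component $\Psi$ has rank at most $h-1$ and at most $h(h-1)$ roots. So the left side of \eqref{eq:star} is at
most $3(h-1)(h+4)/4$, which is less than $h^2+3h+3\le q^2-q+1$. The Coxeter numbers of $\Phi_1$ are at most $h$.
If $\Phi$ is irreducible, the theorem now follows from Propositions \ref{prop:minusone}(ii) and
\ref{prop:reduction}.

Next suppose that $\sigma$ permutes $a\ge2$ components transitively. The adjoint group of $H$ is the restriction of
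scalars of an absolutely simple adjoint group $H'$ over $\mathbb{F}_{q^a}$. Since $q^a\ne7$, Propositions
\ref{prop:minusone}(i) and \ref{prop:reduction} show that the image of $S(\Fq)$ in $\Sad(\Fq)$ is rigid for $H'$. By
Lemma \ref{lem:basic}(1), $S(\Fq)$ is rigid for $H$.

In general, let $H_i$ be the $\Fq$-almost simple factors of $H$, and write $\Omega=\prod\Omega_i$. Choose strongly
admissible $s_i\in(S\cap H_i)(\Fq)$. Their product is strongly admissible. So each $z\in Q(U_{S(\Fq)})$ equals
$\prod w_i(s_i)/s_i$ for some $w_i\in\Omega_i$, and $w_i$ is determined by $s_i$ and the image of $z$ in the
adjoint group of $H_i$. If we vary a single $s_i$, the other terms of the product do not change. Hence
$w_i(s_i)/s_i$ is independent of $s_i$, and it is trivial by rigidity for $H_i$. Thus $z=1$.
\end{proof}

The remaining results of this section are used when $q\le h+1$.

\begin{proposition}\label{prop:saturated}
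Suppose that $H$ is saturated.
\begin{enumerate}
\item If $\Phi$ is irreducible, $\sigma=-1$ on $\Phi$ and $h=q+1$, then $Q(H,S)$ contains a copy of the fundamental
group of $\Phi$.
\item If every component of $\Phi$ is $\sigma$-stable and satisfies \eqref{eq:star}, and no component of $\Phi_1$ has
Coxeter number $q+1$, then $Q(H,S)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorems \ref{thm:steinberg} and \ref{thm:kac}, the admissible elements are those whose image in $\Sad$ is
conjugate to $\rho^\vee(\gamma)$, with $\gamma$ of order $q+1$, and they exist. All the Kac coordinates are $1$, so
the stabilizer of the image is the whole fundamental group. The map $w\mapsto w(s)/s$ is then an isomorphism from
it onto $\Zsc\subset H$, for every admissible $s$.

(2) If a component of $\Phi_1$ has Coxeter number greater than $q+1$, then by Theorem \ref{thm:kac} every element of
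$S(\Fq)$ is fixed by a reflection in $W_1$, and none is admissible. Otherwise apply Propositions
\ref{prop:minusone}(iii) and \ref{prop:reduction}.
\end{proof}

\begin{lemma}\label{lem:coxeter}
If $\Phi$ has type $A_{n-1}$ with $n\ge3$, and $\sigma$ acts on it as a Coxeter element, then $Q(H,S)=1$.
\end{lemma}

\begin{proof}
The group $\Omega$ acts on the norm one group $\Ssc(\Fq)\subset\mathbb{F}_{q^n}^\times$ as the Galois group. Let $r$
be a prime dividing $f_n^*(q)$. Since $r>n$, an element of order $r$ has admissible image $s$ in $S(\Fq)$. Every
element of $Q(H,S)$ has the form $w(s)/s$, and so is killed by $r$ (cf.\ \cite[Prop.~7.6]{AR}). But $|Q(H,S)|$
divides $n$ by Lemma \ref{lem:basic}(2).
\end{proof}

\section{Rectifiers for reductive groups}\label{sec:rectifiers}

We return to $G$ and $T$. For a twisted Levi subgroup $M\supset T$, let $(H,S)$ be the pair over $k$ whose root datum
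with Frobenius action is dual to that of $(M,T)$. The character group of $T(k)$ is isomorphic to $S(\Fq)$, compatibly
with $W_M(K)\cong\Omega$ \cite[\S5]{DL}. Put $Q(M,T)=Q(H,S)$. Then $Q(G,T)$ is the group $Q_T$ of \cite[\S7]{AR},
provided that admissible characters of depth zero exist. Elements of $Q(M,T)$ have the form $w(\chi)/\chi$, so they
are trivial on $Z(k)$. By \eqref{eq:T} we may regard them as tame characters of $T(K)$ trivial on $Z(K)$.

\begin{definition}[{\cite[Def.~8.1]{AR}}]\label{def:rectifier}
A genuine character of $\tilde T$ is \emph{admissible} if its stabilizer in $W(K)$ is trivial. A \emph{rectifier}
for $T$ assigns to each admissible genuine $\xi$ a character $\mu_\xi$ of $\tilde T$ in such a way that:
\begin{enumerate}
\item $\mu_\xi$ is tame, that is, trivial on $T(\PL)_\Gamma\times Z(\PK)$;
\item $\xi\mu_\xi$ descends to an admissible character of $T(K)$, and $\Lpack(\xi_\varphi\mu_{\xi_\varphi})$ is the
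$L$-packet of $\varphi$;
\item $\mu_{\xi_1}=\mu_{\xi_2}$ whenever $\xi_1^{-1}\xi_2$ is tame.
\end{enumerate}
Two rectifiers are \emph{equivalent} if they agree in positive depth and differ by an element of $Q(G,T)$ in depth
zero.
\end{definition}

The restriction to genuine characters is implicit in \cite{AR}. It is needed because a tame twist can change the
restriction of $\xi$ to $\ker\nu$, which would put (2) and (3) in conflict.

\begin{conjecture}[{Adrian--Roe \cite[Conj.~8.2]{AR}}]\label{conj}
Up to equivalence, $T$ has exactly one rectifier.
\end{conjecture}

\begin{theorem}\label{thm:classification}
The rectifiers for $T$ are in bijection with $\prod_\psi Q(M_\psi,T)$, where $\psi$ runs over the characters of
$T(\PK)$. The family $(\eta_\psi)$ corresponds to
\[
\mu_\xi=\xi_0^{-1}\cdot(\eta_\psi\circ\nu),\qquad\text{where }\xi=\xi_0\cdot(\chi\circ\nu)\text{ and }
\psi=\chi|_{T(\PK)}.
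\]
Conjecture \ref{conj} holds for $T$ if and only if $Q(M,T)=1$ for every twisted Levi subgroup $M\supset T$ with
infinite center. If it fails, then $T$ has uncountably many inequivalent rectifiers.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compare}, $\xi$ is admissible exactly when $\chi$ is. Conditions (1) and (3), together with
descent, say that $\mu_\xi=\xi_0^{-1}\cdot(\eta_\psi\circ\nu)$ for a tame character $\eta_\psi$ of $T(K)$ that depends
only on $\psi$. By Proposition \ref{prop:compare} and \eqref{eq:fibers}, the rest of (2) says that
\begin{equation}\label{eq:eta}
\eta_\psi\chi\in W(K)\chi\quad\text{for all admissible $\chi$ with wild part $\psi$.}
\end{equation}
If there are no such $\chi$, then there is nothing to choose, and $Q(M_\psi,T)=1$ by convention. Suppose that there
are some. If $\eta_\psi\chi=w(\chi)$, then $w$ fixes $\psi$, so $w\in W_{M_\psi}(K)$ by Lemma \ref{lem:levi}; moreover
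$\eta_\psi$ is trivial on $Z(K)$. As $\chi$ varies, $\chi|_{T(k)}$ runs over all characters with trivial stabilizer
in $W_{M_\psi}(K)$. Thus \eqref{eq:eta} implies $\eta_\psi\in Q(M_\psi,T)$. Conversely, given $\eta_\psi\in
Q(M_\psi,T)$ and $\chi$, choose $w\in W_{M_\psi}(K)$ with $\eta_\psi\chi=w(\chi)$ on $T(k)$. The two sides also agree
on $T(\PK)$ and on $Z(K)$, so they are equal.

The equivalence classes therefore correspond to $\prod_{\psi\ne1}Q(M_\psi,T)$. The last two claims follow from
Lemmas \ref{lem:levi} and \ref{lem:alllevis}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $h$ be the largest Coxeter number of a component of the absolute root system of $G$.
\begin{enumerate}
\item If $q>h+1$, then $T$ has exactly one rectifier, namely $\mu_\xi=\xi_0^{-1}$.
\item For every $K$ with $q$ odd there is a split semisimple group with $h+1=q$, and a torus $T$ in it, for which
Conjecture \ref{conj} is false.
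\end{enumerate}
\end{theorem}

\begin{proof}
Coxeter numbers are unchanged by duality and do not increase on passing to Levi subsystems. So (1) follows from
Theorems \ref{thm:finite} and \ref{thm:classification}.

For (2), put $n=(q-1)/2$ and $G=\Sp_{2n}\times\SL_2$. Let $T=T_1^n\times T_1$, where $T_1$ is the norm one torus of
$K_2/K$, and let $M=\Sp_{2n}\times T_1$. The character group of $T_1(k)$ is cyclic of order $2n+2$, and contains
exactly $n$ pairs $\{x,x^{-1}\}$ with $x^2\ne1$. A character $(x_1,\dots,x_n,y)$ of $T(k)$ has trivial stabilizer in
$W_M(K)$ if and only if the $x_i$ represent each pair once. The quadratic character $\epsilon$ permutes the pairs,
so $(\epsilon,\dots,\epsilon,1)\in Q(M,T)$.
\end{proof}

\begin{remark} $ $
\begin{enumerate}
\item A minimal character of positive depth has $W_{M_\psi}(K)=1$. So the proof of Theorem
\ref{thm:classification} also extends \cite[Thm.~8.4]{AR} from semisimple to reductive groups, for every $q$.
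\item The counterexamples do not depend on how the correspondence is normalized. They use only the invariance of
$\Lpack(\chi)$ under $W(K)$.
\item For $\GL_n$ the twisted Levi subgroups are the $\Res_{K_a/K}\GL_{n/a}$. Lemma \ref{lem:coxeter} and Proposition
\ref{prop:minusone}(iii), applied over $\mathbb{F}_{q^a}$, give uniqueness for all odd $q$, in agreement with
\cite{BH}.
\end{enumerate}
\end{remark}

\section{Classical and exceptional groups}\label{sec:small}

Let $G$ be an unramified group $\UU_n$, $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$, with $n\ge2$ in the last case. Write
$K_{2d}^1$ for the norm one group of $K_{2d}/K_d$. Then
\[
T(K)=\prod_d(K_{2d}^1)^{m_d},\qquad\sum_d d\,m_d=n,
\]
where only odd $d$ occur in the unitary case. Let $\Delta_d=\Gal(K_{2d}/K_2)$ in the unitary case and
$\Delta_d=\Gal(K_{2d}/K)$ otherwise, and put $W^+=\prod_d\Delta_d\wr S_{m_d}$. Then $W(K)=W^+$, except that for
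$\SO_{2n}$ it consists of the elements of $W^+$ that induce an even permutation of the $2n$ weights of the standard
representation.

The tame characters of $K_{2d}^1$ form a cyclic group $C$ of order $q^d+1$, on which a generator of
$\Gal(K_{2d}/K)$ acts by $x\mapsto x^q$. For a subgroup $\Delta$ of this Galois group, let $N(\Delta)$ be the number
of free $\Delta$-orbits in $C$. Put $N_d=N(\Delta_d)$, \emph{except that $N_1=q+1$ for $\SO_{2n}$}. By M\"obius
inversion, $N(\Delta_d)$ equals
\[
\frac1d\sum_{e\mid d}\mu(e)(q^{d/e}+1)\qquad\text{or}\qquad\frac1{2d}\sum_{e\mid d,\ e\text{ odd}}\mu(e)(q^{d/e}-1),
\]
according as $G$ is unitary or not.

\begin{lemma}\label{lem:block}
Let $1\le m\le N(\Delta)$, and let $Q$ be the group of translations of $C^m$ that preserve every free orbit of
$\Delta\wr S_m$. If $m<N(\Delta)$, then $Q=1$. If $m=N(\Delta)$, then $Q$ is the diagonal copy of $C^\Delta$, which is
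nontrivial.
\end{lemma}

\begin{proof}
An element of $C^m$ has a free orbit exactly when its coordinates lie in distinct free $\Delta$-orbits. The group
$C^\Delta$ permutes the free $\Delta$-orbits and contains the element of order two. In particular its diagonal copy
lies in $Q$ if $m=N(\Delta)$. If $d\ge2$, fix a prime $r$ dividing $f_{2d}^*(q)$; elements of $C$ of order $r$ are free.

Let $z\in Q$. We claim that $z_i\in C^\Delta$. If $d=1$ and $z_i\notin C^\Delta$, then $z_i^{-1}$ is free, and an
element with $i$th coordinate $z_i^{-1}$ gives a contradiction. Let $d\ge2$ and $\delta\in\Delta$. As $Q$ is stable
under the wreath product, it contains the element with $y=\delta(z_i)/z_i$ in the $i$th place and $1$ elsewhere.
Hence $yx\in\Delta x$ for every free $x$. Taking $x$ of order $r$ gives $y^r=1$. If $y\ne1$, then $x=y^{-1}$ gives a
contradiction. This proves the claim.

If $d=1$, $q=3$ and $\Delta\ne1$, then $m=N(\Delta)=1$ and we are done. In all other cases, for each $c\ne1$ in
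$C^\Delta$ there is a free $x$ with $cx\notin\Delta x$. This is clear if $\Delta=1$. Otherwise take $x$ to be a
generator if $d=1$, and of order $r$ if $d\ge2$, noting that $r$ does not divide $|C^\Delta|$.

If $c=z_i/z_j\ne1$, choose a free $s$ with $s_i=x$ and $s_j=cx$. Then $zs$ has two equal coordinates, which is
impossible. So $z=(c,\dots,c)$ for some $c\in C^\Delta$. If $c\ne1$ and $m<N(\Delta)$, we may choose $s$ to involve the
orbit of $x$ but not that of $cx$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:classical}
The torus $T$ has exactly one rectifier if and only if $m_d<N_d$ for all $d$. Suppose instead that $m_d\ge N_d$ for
some $d$.
\begin{enumerate}
\item If $n=dN_d$ and $G$ is symplectic or orthogonal, with $d\ge2$ in the case of $\SO_{2n}$, then $T$ has exactly
two rectifiers, and they are equivalent.
\item In all other cases Conjecture \ref{conj} is false for $T$.
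\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $m_d\ge N_d$. Take the subgroup of the same type as $G$ that has $N_d$ of the factors $K_{2d}^1$ as a
maximal torus; if $G=\SO_{2n}$ and $d=1$, take $\UU_{q+1}$ instead. Together with $T$ it generates a twisted Levi
subgroup $M$, whose center is finite only in case (1). Lemma \ref{lem:block} gives $Q(M,T)\ne1$, after the following
two checks when $G=\SO_{2n}$ and $d\ge2$.

First, a nontrivial stabilizer in $\Delta_d\wr S_{N_d}$ always contains a nontrivial even element. Indeed, it
contains a conjugate of a transposition in $S_{N_d}$, or the nontrivial stabilizer in $\Delta_d$ of one coordinate,
and the latter has odd order or is all of $\Delta_d$. Second, the element that realizes translation by the quadratic
character permutes the weights as this translation permutes the $2dN_d$ free elements of $C$. It is thus a product of
$dN_d$ transpositions. The formula for $N_d$ shows that $4\mid 2dN_d$: for even $d$ each term is divisible by $4$, and
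for odd $d>1$ the powers $q^{d/e}$ are congruent modulo $4$ while $\sum\mu(e)=0$. So this element is even.

This proves (2) and the necessity of $m_d<N_d$. Now suppose that $m_d\le N_d$ for all $d$, and let $\psi=(\psi_i)$ be
a character of $T(\PK)$. After conjugating by $W^+$, its stabilizer in $W^+$ is a product of groups $\Delta\wr S_m$
acting on groups $C^m$. Here $m\le m_d$ of the $\psi_i$ have a common value, with stabilizer $\Delta\subset\Delta_d$.
If $G$ is not unitary, then $\Delta=\Delta_d$ only when this value is trivial, since $\Delta_d$ contains inversion and
$p$ is odd. Also $N(\Delta)\ge[\Delta_d:\Delta]\,N(\Delta_d)$.

For $\SO_{2n}$ the factor with $d=1$ and $\psi_i=1$ needs separate treatment. If $m>(q+1)/2$, then every element of
$C^m$ has two coordinates that agree up to inversion or are both of order at most two. It has a nontrivial even
stabilizer, so $Q(M_\psi,T)=1$. If $m\le(q+1)/2$, use on this factor the signed permutations of
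$(1,\gamma,\dots,\gamma^{m-1})$, where $\gamma$ generates $C$. They have no nontrivial even stabilizer. The coordinates
in this factor of any element of $Q(M_\psi,T)$ must then preserve the proper arc $\{\gamma^i:|i|<m\}$, and so are
trivial.

On every other factor $m\le N_d\le N(\Delta)$, and $Q(M_\psi,T)$ projects into the group of Lemma \ref{lem:block}. If
$m_d<N_d$ for all $d$, these groups are trivial. In case (1), $m=N(\Delta)$ forces $\psi=1$, and the group then has order
two. Theorem \ref{thm:classification} completes the proof.
\end{proof}

We turn to the exceptional groups, where $p\ge5$, and $p\ge7$ for $E_8$.

\begin{theorem}\label{thm:exceptional}
Let $G$ be unramified and absolutely almost simple, of one of the types below. Conjecture \ref{conj} fails for some
unramified elliptic maximal torus of $G$ if and only if $q$ appears in the table.
\[
\begin{array}{c|cccccc}
G & G_2 & F_4 & E_6\text{ split} & {}^2E_6 & E_7 & E_8\\ \hline
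q & \text{none} & 5 & \text{none} & 5,\,7 & 5,\,7,\,11 & 7,\,11,\,17
\end{array}
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:classification} we must examine the proper twisted Levi subgroups $M$. If the index of connection
of $M$ is prime to that of $G$, then $M$ is saturated, since the order of the relevant torsion divides both indices.
This covers every $M$ in $F_4$ and $E_8$, the types $A_3$, $A_3+A_1$, $D_4$, $D_5$ in $E_6$, and the type $E_6$ in $E_7$.
The Levi subgroups of the last are then saturated too.

Except in split $E_6$, there is a torus with $\sigma=-1$, for which every Levi subsystem is rational. The types $B_3$,
$D_4$, $D_5$, $E_6$, $E_7$ have Coxeter numbers $6$, $6$, $8$, $12$, $18$. So Proposition \ref{prop:saturated}(1) gives
all the failures in the table.

Now let $q$ be absent from the table, and suppose that $G$ is not split of type $E_6$. Theorem \ref{thm:finite} gives
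$Q(M,T)=1$ except in the following cases:
\[
\begin{array}{c|cccc}
(G,q) & (F_4,7) & (E_7,13) & (E_8,13) & (E_8,19)\\ \hline
M & B_3,\ C_3 & E_6 & E_6,\ E_6+A_1,\ D_7,\ E_7 & E_7.
\end{array}
\]
These $M$ are saturated and have $\sigma$-stable components. The left side of \eqref{eq:star} is $13.5<43$ in the first
case, and at most $115.5<157$ in the others. No Levi subsystem of these $M$ has a component with Coxeter number $q+1$.
So Proposition \ref{prop:saturated}(2) applies.

Finally let $G$ be split of type $E_6$, so that $\sigma$ is an elliptic element of the Weyl group. Since $q\ge5$,
Theorem \ref{thm:finite} leaves the types $A_3$, $A_3+A_1$, $D_4$, $A_4$, $A_4+A_1$, $D_5$ and $A_5$. The stabilizers
of the last four subsystems are the Weyl groups of $A_4+A_1$, $A_4+A_1$, $D_5$ and $A_5+A_1$ respectively \cite{How}.
The first three of these are proper parabolic subgroups, and cannot contain $\sigma$. On $A_5$, then, $\sigma$ acts as a
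Coxeter element, and Lemma \ref{lem:coxeter} applies. For $A_3$, $A_3+A_1$ and $D_4$, the left side of
\eqref{eq:star} is at most $18<21$. Proposition \ref{prop:saturated}(2) therefore applies unless $\sigma=-1$ on $D_4$.
No root of $E_6$ is orthogonal to $D_4$, so in that case $\sigma$ would be the longest element of the Weyl group of
$D_4$, which is not elliptic.
\end{proof}

\section{Tamely ramified tori}\label{sec:tame}

Bushnell and Henniart allow any tame extension, so we end by letting $T$ be a tamely ramified elliptic maximal torus.
Call a character $\chi$ of $T(K)$, with wild part $\psi$, \emph{admissible} if $(T,\chi)$ is extra regular
\cite[Def.~3.7.5]{Kal}. This means that $I_K$ preserves a system of positive roots of $M_\psi$, and that the
restriction of $\chi$ to the parahoric subgroup $T(K)_0$ has trivial stabilizer in $W_{M_\psi}(K)$. We do not construct
rectifiers in this generality; the relevant cover of $T(K)$ is that of \cite{KalDC}. Their ambiguity, however, is again
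described by \eqref{eq:eta}, and it disappears in the same range.

\begin{theorem}
Suppose that $q>h+1$, and let $\psi$ be the wild part of an admissible character. If $\eta$ is a tame character of
$T(K)$ with $\eta\chi\in W(K)\chi$ for every admissible $\chi$ of wild part $\psi$, then $\eta=1$.
\end{theorem}

\begin{proof}
Put $M=M_\psi$, and let $T^u$ be the maximal unramified subtorus of $T$. Then $T(K)_0=T^u(k)\times T(\PK)$
\cite[\S3.1]{Kal}. Over the maximal unramified extension of $K$, the group $M$ is quasi-split, with maximal split torus
$T^u$ and relative Weyl group $W_M^{I_K}$. The nondivisible relative roots give a reduced root datum on which Frobenius
acts elliptically. Its components arise from those of $M$ either unchanged or by one of the foldings
\[
A_{2n-1}\to C_n,\quad A_{2n}\to B_n,\quad D_{n+1}\to B_n,\quad D_4\to G_2,\quad E_6\to F_4,
\]
none of which increases the Coxeter number. Let $(H,S)$ be the dual pair over $k$, so that $\Omega=W_M(K)$.

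If $\eta\chi=w(\chi)$, then $w\in W_M(K)$ by Lemma \ref{lem:levi}. Letting $\chi$ vary, we find that $\eta|_{T^u(k)}$
lies in $Q(H,S)$, which is trivial by Theorem \ref{thm:finite}. So $w$ fixes $\chi|_{T(K)_0}$. Hence $w=1$ and $\eta=1$.
\end{proof}

\end{document}
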